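\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\tep}{\tilde{\varepsilon}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcz}{\mathcal{Z}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Bubble towers for the perturbed Yamabe flow]{Bubble towers for the perturbed Yamabe flow \\ exist precisely in dimensions $N \ge 7$}
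\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Musso showed that an arbitrarily small smooth potential can make the Yamabe flow blow up in infinite time through separated bubbles, and they asked whether bubble towers can also form. We prove that the answer depends on the dimension. If $3 \le N \le 6$, no solution of bounded energy forms a tower, whatever the closed manifold, the potential, and the initial datum. If $N \ge 7$, positive tower solutions exist on the sphere, for a metric and a potential arbitrarily close in $C^\infty$ to the round metric and to zero. We obtain towers of height $\max\{2, \lfloor (N+2)/8 \rfloor\}$ and determine the order of decay of every scale. The smallest one is of order $t^{-1/4}$ in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{History}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N \ge 3$ with scalar curvature $S_g$, and let $h \in C^\infty(M)$. We put
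\[\nu = \frac{N-2}{2}, \qquad p = \frac{N+2}{N-2}, \qquad \kappa_N = \frac{4(N-1)}{N-2}, \qquad L = -\Delta_g + \kappa_N^{-1}(S_g+h),\]
and we assume throughout that $L$ is coercive on $H^1(M)$. The \emph{perturbed Yamabe flow} is
\begin{equation}\label{eq:flow}
\pa_t (u^p) = -Lu + u^p, \qquad u > 0 \quad \text{on } M \times [0,\infty).
\end{equation}
For $h = 0$, the metric $u^{4/(N-2)}g$ evolves by Hamilton's Yamabe flow, up to scaling and a change of time. That flow converges, by the work of Chow \cite{Ch}, Ye \cite{Ye}, Schwetlick and Struwe \cite{SS}, and Brendle \cite{Br1,Br2}, together with the positive mass theorem.

Kim and Musso \cite{KM} discovered that a small potential can destroy convergence. Their equation is \eqref{eq:flow} after a linear change of time. For $N \ge 5$ and any finite set of points at which $h>0$, they built a solution that carries one copy of the standard bubble
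\[U_{\mu,\xi}(x) = \alpha_N \left(\frac{\mu}{\mu^2+|x-\xi|^2}\right)^{\nu}, \qquad \alpha_N = (N(N-2))^{\nu/2}, \qquad U := U_{1,0},\]
at each of these points, with $\mu \asymp t^{-1/2}$. Recently, Chen and Ma \cite{CM} proved that for $N \ge 4$ the volume-normalized flow converges from all initial data if and only if $h \le 0$.

It is thus known when blow-up can occur, and the next problem is to understand what shape it can take. Struwe's compactness theorem \cite{St} allows bubbles of very different sizes to sit on top of one another. Kim and Musso asked in \cite[Remark 1.4 (2)]{KM} whether \eqref{eq:flow} has such \emph{bubble-tower} solutions.

Towers are known in several neighboring settings. For elliptic equations whose potential varies with a parameter, they were constructed for $N \ge 7$ by Morabito, Pistoia, and Vaira \cite{MPV} and by Premoselli \cite{Pr}; see Druet \cite{Dr} for the rigidity of low dimensions. Daskalopoulos, del Pino, and Sesum \cite{DdPS} found Yamabe flows that form towers \emph{backward} in time. Del Pino, Musso, and Wei \cite{dPMW} found forward towers for the critical heat equation in dimensions $N \ge 7$, made of bubbles of \emph{alternating signs}. For rigidity results, see \cite{KMe,Ki} on the heat equation and \cite{JX} on one-bubble dynamics for critical fast diffusion.

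These constructions do not carry over to \eqref{eq:flow}. Positive bubbles attract each other, so a positive tower tends to merge as time increases. Moreover, a fixed potential acts more strongly on a large bubble than on a small one, which also brings the scales together.

\subsection{Main theorems}
We first say precisely what a tower is.
\begin{defn}\label{defn:tower}
A smooth solution $u$ of \eqref{eq:flow} has \emph{bounded energy} if $\sup_{t \ge 0} \|u(t)\|_{L^{p+1}(M)} < \infty$. A \emph{bubble} of $u$ is a continuous curve $(\mu(t),\xi(t)) \in (0,\infty) \times M$, defined for large $t$, such that
\[\mu(t) \to 0, \qquad \mu(t)^{\nu} u\big(\exp_{\xi(t)}(\mu(t)\,\cdot\,),t\big) \rightharpoonup U \quad \text{weakly in } L^{p+1}_{\rm loc}(\R^N) \quad \text{as } t \to \infty.\]
The solution forms a \emph{tower of height $k \ge 2$} if it has bubbles $(\mu_1,\xi_1), \ldots, (\mu_k,\xi_k)$ with
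\[\mu_{j+1}/\mu_j \to 0 \quad \text{and} \quad d_g(\xi_j,\xi_{j+1}) = O(\mu_j) \qquad \text{for } j = 1,\ldots,k-1.\]
\end{defn}

To state the existence theorem, we identify $\S^N$ minus its north pole with $\R^N$ by stereographic projection. We write $\Phi(x) = (2/(1+|x|^2))^{\nu}$ and $e = (1,0,\ldots,0)$.

\begin{thm}\label{thm:exist}
Suppose that $N \ge 7$ and $k = 2$, or that $N \ge 22$ and $k = \lfloor (N+2)/8 \rfloor$. There are a smooth metric $g$ and a smooth function $h$ on $\S^N$, arbitrarily close in $C^\infty$ to the round metric and to zero, for which \eqref{eq:flow} has a solution $u$ of bounded energy forming a tower of height $k$. More precisely,
\[\Big\|\Phi\, u(t) - \sum_{j=1}^k U_{\mu_j(t),\,\xi_j(t)e}\Big\|_{\dot H^1(\R^N)} \to 0 \quad \text{as } t \to \infty,\]
where $\xi_j(t) \in \R$, $|\xi_j| \lesssim \mu_j$ for $j<k$, $|\xi_k| \lesssim \mu_{k-1}$, and
\begin{equation}\label{eq:rates}
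\mu_j(t) \asymp t^{-\frac14 + (k-j)\gamma} \qquad \text{for } j = 1,\ldots,k.
\end{equation}
The number $\gamma \in (0,\frac{1}{4(k-1)})$ depends only on $N$ and $k$, and equals $\frac{2}{N+2}$ if $k = 2$.
\end{thm}

For $k=2$, the two scales are of order $t^{-\frac{N-6}{4(N+2)}}$ and $t^{-1/4}$. The first exponent vanishes at $N = 6$. The next theorem shows that this reflects a true obstruction.

\begin{thm}\label{thm:non}
Suppose that $3 \le N \le 6$. Let $(M,g)$ and $h$ be arbitrary, with $L$ coercive, and let $u$ be a solution of \eqref{eq:flow} of bounded energy. If $(\mu_1,\xi_1)$ and $(\mu_2,\xi_2)$ are bubbles of $u$ with $\mu_2/\mu_1 \to 0$, then
\[\limsup_{t \to \infty} \frac{d_g(\xi_1(t),\xi_2(t))^2}{\mu_1(t)} > 0.\]
In particular, $u$ does not form a tower.
\end{thm}

\begin{cor}
The perturbed Yamabe flow has a bubble-tower solution of bounded energy on some closed $N$-dimensional manifold if and only if $N \ge 7$.
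\end{cor}

\begin{rmk}
We comment on the scope of these results.

\medskip \noindent (1) Theorem \ref{thm:non} requires no symmetry, no smallness of the energy, and no sign or nondegeneracy condition on $h$. The solution may have other bubbles and nonzero weak limits, and its blow-up points need not converge.

\medskip \noindent (2) The towers of Theorem \ref{thm:exist} form at a zero of $h$. They therefore lie outside the regime considered in \cite{KM}.

\medskip \noindent (3) Theorem \ref{thm:exist} concerns particular conformal classes, and it describes the solution in the energy norm. We do not know whether every conformal class carries towers, or whether their height is bounded in a fixed dimension. Theorem \ref{thm:non} concerns towers that persist as $t \to \infty$. It does not address configurations seen only along a sequence of times.
\end{rmk}

\subsection{Structure of the paper and comment on the proof}
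Section \ref{sec:prelim} collects basic facts on the flow.

In Section \ref{sec:approx}, we choose $g$ and $h$. The main step is to find a metric and a nonzero potential for which \emph{every} bubble centered at the origin is an exact steady state. A bubble of scale $\mu$ centered at $\xi e$ then has energy excess of order $\xi^2\mu^2$. The large bubbles stay centered and hardly feel this term. The smallest bubble sits off center, at $ye$, where the excess $y^2\mu_k^2$ balances the attraction $(\mu_k/\mu_{k-1})^\nu$. Such a balance with $\mu_k \ll y$ is possible because $\nu > 2$. The smallest bubble then drifts slowly to the origin and drags the others down with it. For $k \ge 3$, a small radial potential keeps the upper bubbles apart. Metrics given by exponentials of trace-free tensors are familiar from the elliptic theory; see in particular Brendle \cite{Br3}.

In Section \ref{sec:exist}, we find a true solution near these configurations. Instead of the gluing method of \cite{KM}, we use a lower bound on the gradient of the energy and a topological argument of Wa\.zewski type. Bounding the motion of parameters by the dissipation is a classical idea. It was combined with Brouwer's theorem for a single bubble in \cite{CM}.

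In Section \ref{sec:non}, we prove Theorem \ref{thm:non}. A global estimate of the remainder would be too coarse, since the error made by a large bubble can exceed the force acting on a small one. We therefore attach to each bubble a nonnegative \emph{defect}, and show that it drives the scale upward unless smaller bubbles pull it down. The conclusion follows from a weighted sum of logarithms of scales, a device going back to Bahri \cite{Ba} and used for curvature flows by Mayer \cite{Ma}.

\subsection{Notations}
\noindent - $p_* = \frac{p+1}{p} = \frac{2N}{N+2}$, and $\|\cdot\|_q$ is the $L^q$-norm. Note that $p = 1+2/\nu$.

\medskip \noindent - On $\R^N$, we write $\|\phi\| = \|\nabla\phi\|_2$, and $\|\cdot\|_*$ is the dual norm. $B_R$ is the ball of radius $R$ about the origin.

\medskip \noindent - $a \lesssim b$ means $a \le Cb$, and $a \asymp b$ means $a \lesssim b \lesssim a$. The constants $c, C > 0$ may change from line to line.

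\section{Preliminaries on the flow}\label{sec:prelim}
For a solution of \eqref{eq:flow}, set
\[J(u) = \int_M \Big(\frac12 uLu - \frac{u^{p+1}}{p+1}\Big), \qquad D(t) = \|\pa_t u^p\|_{p_*}.\]
Since $\pa_t u^p = -J'(u)$, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:diss}
-\frac{d}{dt}J(u) = \frac1p \int_M u^{1-p}(\pa_t u^p)^2 \ge \frac{D^2}{p\,\|u\|_{p+1}^{p-1}}, \qquad \|J'(u)\|_{H^{-1}} \lesssim D.
\end{equation}
The following lemma is standard; cf. \cite{SS,Br1,CM}.

\begin{lemma}\label{lemma:flow}
A smooth positive initial datum generates a unique smooth positive solution of the equation in \eqref{eq:flow} on a maximal interval $[0,T)$. The solution depends continuously on the datum on compact subintervals. If $\|u(t)\|_{p+1}$ stays bounded away from zero, then $T = \infty$.
\end{lemma}
\begin{proof}
The equation is quasilinear and parabolic for $u>0$, which gives the local statements. The maximum principle yields $u \le Ce^{Ct}$. The function $R = u^{-p}Lu$ satisfies
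\[p\, \pa_t R = \Delta_{u^{2/\nu}g} R + (p-1)R(R-1),\]
so $R \ge -C$. If $T < \infty$, it follows that $(-\Delta_g + C_T)u \ge 0$. Hence $\min_M u \ge c_T \int_M u \ge c_T' \int_M u^{p+1}$. The equation is then uniformly parabolic on $[0,T)$, and the Krylov--Safonov and Schauder estimates extend the solution past $T$.
\end{proof}

\section{Construction of approximate towers}\label{sec:approx}
In Sections \ref{sec:approx} and \ref{sec:exist}, we assume that $N \ge 7$, so that $\nu > 2$ and $1<p<2$. We treat the two cases of Theorem \ref{thm:exist} together.

\medskip \noindent \textsc{Case A}: $k = 2$. We set $b_1 = \frac14 - \frac{1}{2\nu}$.

\medskip \noindent \textsc{Case B}: $N \ge 22$ and $k = \lfloor (N+2)/8 \rfloor \ge 3$. Let $a = \frac{\nu}{4}-k+1 \in [\frac12,\frac32)$. The interval $(\frac{\nu}{a+1/2},\frac{\nu}{a})$ has length $\frac{\nu}{a(2a+1)} > 2$. This is clear if $\nu \ge 12$, and if $10 \le \nu < 12$ it holds because $a<1$. Let $m$ be the smallest even integer in this interval, so that $4 < m \le \nu+2 < N-2$. We set $b_1 = 1/m$.

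\medskip
In both cases, put $b_j = b_1 + (j-1)/\nu$. Then
\begin{equation}\label{eq:bk}
\frac14 < b_k \le \frac14 + \frac{1}{2\nu} < \frac12,
\end{equation}
and the middle inequality is an equality exactly in Case A.

\subsection{The metric and the potential}
Write $x = (x_1,x') \in \R \times \R^{N-1}$, and define
\[\sv(x) = |x|^2 e - x_1 x, \qquad H(x) = \sv \otimes \sv - \frac{|x'|^2}{N-1}\big(|x|^2 I - x \otimes x\big).\]
We have $\sv \cdot x = 0$, $\sv \cdot e = |x'|^2$, and $|\sv| = |x||x'|$. Therefore
\begin{equation}\label{eq:H}
Hx = 0, \qquad \operatorname{tr} H = 0, \qquad H\sv = \frac{N-2}{N-1}|\sv|^2 \sv.
\end{equation}
Let $\chi$ be a smooth radial cut-off function equal to $1$ on $B_1$ and supported in $B_2$. For a small $\tau > 0$, set
\[A = \exp(\tau\chi H), \qquad q = \begin{cases} 0 &\text{in Case A},\\ -\tau\chi|x|^{m-2} &\text{in Case B}.\end{cases}\]
The metric $\hat g = A^{-1}$ on $\R^N$ has determinant one, so $\Delta_{\hat g} = \operatorname{div}(A\nabla\,\cdot\,)$. We define
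\[g = \Phi^{2/\nu}\hat g, \qquad h = \Phi^{1-p}(\kappa_N q - S_{\hat g}).\]
These extend smoothly to $\S^N$, and they tend in $C^\infty$ to the round metric and to zero as $\tau \to 0$. In particular, $L$ is coercive for small $\tau$. By conformal covariance, multiplication by $\Phi$ turns \eqref{eq:flow} into
\begin{equation}\label{eq:flowR}
\pa_t u^p = \operatorname{div}(A\nabla u) - qu + u^p \quad \text{in } \R^N,
\end{equation}
and it leaves $J$ and $D$ unchanged. From now on we work with \eqref{eq:flowR}. Its energy is $J(u) = J_0(u) + \frac12 K(u,u)$, where
\[J_0(u) = \frac12\|u\|^2 - \int \frac{|u|^{p+1}}{p+1}, \qquad K(\phi,\psi) = K_A(\phi,\psi) + \int q\phi\psi, \qquad K_A(\phi,\psi) = \int (A-I)\nabla\phi\cdot\nabla\psi.\]
Note that $|K(\phi,\psi)| \le C\tau\|\phi\|\|\psi\|$ with $C = C(N)$. We fix $\tau$ small enough for Lemma \ref{lemma:rem} below. The remaining constants may depend on it.

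Put $\tau' = \frac{N-2}{N-1}\tau$. Since $e = |x|^{-2}(x_1x + \sv)$, \eqref{eq:H} gives $(A-I)e = (\exp(\tau'\chi|\sv|^2)-1)|x|^{-2}\sv$. Hence
\begin{equation}\label{eq:omega}
|(A-I)e| \lesssim |x||x'|^3 \mathbf{1}_{B_2}, \qquad \omega := (A-I)e\cdot e = |x'|^4\omega_0(x),
\end{equation}
where $\omega_0 \in C_c^\infty(\R^N)$ and $\omega_0(0) = \tau'$. Moreover $(A-I)x = 0$. So, for a function $F$ that is radial about a point $\xi e$ of the axis,
\begin{equation}\label{eq:key}
\nabla F = (x-\xi e)Y \quad \Longrightarrow \quad (A-I)\nabla F = -\xi\, Y\, (A-I)e.
\end{equation}
In particular, when $q=0$, every $U_{\mu,0}$ is a steady state of \eqref{eq:flowR}.

\subsection{Parameters and the reduced energy}
For $\theta = (\mu_j,\xi_j)_{j=1}^k \in ((0,\infty)\times\R)^k$, let
\[U_j = U_{\mu_j,\xi_j e}, \qquad W = W_\theta = \sum_{j=1}^k U_j, \qquad Z_j^0 = \mu_j\pa_{\mu_j}U_j, \qquad Z_j^1 = \mu_j\pa_{\xi_j}U_j.\]
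We assume that $y := \xi_k > 0$, and we introduce coordinates $(\ep,s,\zeta) \in (0,\infty) \times \R^k \times \R^{k-1}$ by
\[y = \ep^{\frac12-b_k}, \qquad \mu_j = \ep^{b_j}e^{s_j} \quad (j \le k), \qquad \xi_j = \mu_j\zeta_j \quad (j<k).\]
In Sections \ref{sec:approx} and \ref{sec:exist}, $s$ and $\zeta$ stay in a fixed bounded set, and $o(\cdot)$ refers to the limit $\ep \to 0$, uniformly on that set. By \eqref{eq:bk},
\begin{equation}\label{eq:scales}
\frac{\mu_{j+1}}{\mu_j} \asymp \ep^{1/\nu}, \qquad y^2\mu_k^2 = \ep e^{2s_k}, \qquad y \lesssim \mu_{k-1}, \qquad \ep^{1/\nu} \lesssim \frac{\mu_k}{y} \asymp \ep^{2b_k-\frac12} = o(1).
\end{equation}
In Case A, we have $\mu_1 = ye^{s_1}$. In Case B, we have $y = o(\mu_{k-1})$ and $\mu_1^m = \ep e^{ms_1}$. We also set
\[V = \sum_{j<k}\xi_j^2\mu_j^2 = \sum_{j<k}\mu_j^4\zeta_j^2, \qquad \tep = \ep^{1+\frac{3}{2\nu}}.\]
Since $\ep \lesssim \mu_{k-1}^2\mu_k^2 \asymp \mu_{k-1}^4\ep^{2/\nu}$, it holds that
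\begin{equation}\label{eq:small}
\ep|\zeta| \lesssim \ep^{p/2}V^{1/2}, \qquad \ep^p|\log\ep|^2 = o(\tep), \qquad \tep\, y/\mu_k = o(\ep).
\end{equation}

Define the positive constants
\[c_1 = 2\nu^2\alpha_N^2\tau'\int \frac{|x'|^4\,dx}{(1+|x|^2)^N}, \qquad c_2 = \alpha_N\int U^p.\]
Let $c_3 = 0$ in Case A and $c_3 = \frac{\tau}{2}\int |x|^{m-2}U^2$ in Case B. The last integral is finite because $m<N-2$. The reduced energy is
\[f(s) = \begin{cases}
c_1e^{2s_2} - c_2e^{\nu s_2}(2\cosh s_1)^{-\nu} &\text{in Case A},\\[2pt]
c_1e^{2s_k} - c_2\sum_{j<k} e^{\nu(s_{j+1}-s_j)} - c_3e^{ms_1} &\text{in Case B}.
\end{cases}\]
We will also need $f_1(s) = 4c_1e^{2s_k} - mc_3e^{ms_1}$, where the second term is absent in Case A.

\begin{lemma}\label{lemma:f}
The function $f$ has a nondegenerate critical point $s^*$ with $f(s^*) > 0$ and $f_1(s^*) > 0$.
\end{lemma}
\begin{proof}
Write $T = c_1e^{2s_k}$. In Case A, the critical point is given by $s_1 = 0$ and $2T = \nu c_2 2^{-\nu}e^{\nu s_2}$. At this point the Hessian is $\operatorname{diag}(2T, 2(2-\nu)T)$, while $f = (1-2/\nu)T$ and $f_1 = 4T$.

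In Case B, use the variables $\ell_0 = ms_1$ and $\ell_j = \nu(s_{j+1}-s_j)$ for $1 \le j<k$. Then $2s_k = \sum_j w_j\ell_j$ with $w_0 = 2/m$ and $w_j = 2/\nu$ for $j \ge 1$. Note that $\sum_j w_j = 2b_k < 1$. The critical point equations are
\[c_3e^{\ell_0} = w_0T, \qquad c_2e^{\ell_j} = w_jT \quad (j \ge 1).\]
They have a unique solution because $\sum_j w_j \ne 1$. At this solution, $f = (1-2b_k)T$ and $f_1 = 2T$. The Hessian is $T(w\otimes w - \operatorname{diag} w)$, which is negative definite by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Expansion of the energy}
Let $\mcz$ be the family consisting of $Z_1^0,\ldots,Z_k^0$, of $\zeta_jZ_j^1$ for $j<k$, and of $Z_k^1$. The generator of the dilations of the whole configuration is
\begin{equation}\label{eq:Lambda}
\Lambda = \sum_{j=1}^k(\mu_j\pa_{\mu_j} + \xi_j\pa_{\xi_j})W = \sum_{j=1}^k Z_j^0 + \sum_{j<k}\zeta_jZ_j^1 + \frac{y}{\mu_k}Z_k^1.
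\end{equation}

\begin{lemma}\label{lemma:exp}
The following estimates hold:
\begin{align}
\|J'(W)\|_*^2 + \sum_{Z \in \mcz}\|J''(W)Z\|_*^2 &= O(\tep) + o(V), \label{eq:ea}\\
J(W) &= kJ_0(U) + \ep f(s) + c_1V + o(\ep+V), \label{eq:eb}\\
\la J'(W),Z_j^0\ra &= \ep\,\pa_{s_j}f(s) + o(\ep) + O(V), \label{eq:ec}\\
\sum_{j<k}\la J'(W),\zeta_jZ_j^1\ra &= (2c_1+o(1))V + O(\ep|\zeta|), \label{eq:ed}\\
\la J'(W),\Lambda\ra &= \ep f_1(s) + o(\ep) + O(V). \label{eq:ee}
\end{align}
\end{lemma}
\begin{proof}
We compute the contributions of $J_0$, $K_A$, and $q$ in turn. We repeatedly use $|Z_j^i| \lesssim U_j$, and the fact that $\ep|\zeta| = o(\ep+V)$ by \eqref{eq:small}.

\step{Step 1: The functional $J_0$.} Let $G = \sum_{i<l}U_iU_l$. Singling out the largest bubble at each point and using $1<p<2$, we find
\begin{gather*}
|W^{p-1}-U_j^{p-1}|\,U_j \lesssim G^{p/2},\\
\Big|W^{p+1} - \sum_i U_i^{p+1} - (p+1)\sum_{i\ne l}U_i^pU_l\Big| + \Big|W^p - \sum_i U_i^p - pU_j^{p-1}(W-U_j)\Big|U_j \lesssim G^{\frac{p+1}{2}}.
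\end{gather*}
For $i<l$, we have $|\xi_i-\xi_l| \lesssim \mu_i$. Integration in polar coordinates about $\xi_l e$ gives
\[\int (U_iU_l)^{\frac{p+1}{2}} \lesssim (\mu_l/\mu_i)^{N/2}\log(\mu_i/\mu_l), \qquad \text{so} \qquad \int G^{\frac{p+1}{2}} \lesssim \ep^{\frac{p+1}{2}}|\log\ep|.\]
Now $J_0'(W) = \sum_j (U_j^{p-1}-W^{p-1})U_j$ and $J_0''(W)Z_j^i = p(U_j^{p-1}-W^{p-1})Z_j^i$. Their squared $L^{p_*}$-norms are therefore $O(\ep^p|\log\ep|^2)$, which is the contribution of $J_0$ to \eqref{eq:ea}.

Set $I_{il} = \int U_i^pU_l = \int U_l^pU_i$. For $\pa = \mu_j\pa_{\mu_j}$ or $\mu_j\pa_{\xi_j}$, the second pointwise inequality gives
\[J_0(W) = kJ_0(U) - \sum_{i<l}I_{il} + o(\ep), \qquad \la J_0'(W),\pa W\ra = -\sum_{i<l}\pa I_{il} + o(\ep).\]
By dominated convergence,
\[I_{il} = \mu_l^\nu\int U^p(z)\,U_i(\xi_le+\mu_lz)\,dz = c_2\left(\frac{\mu_i\mu_l}{\mu_i^2+|\xi_i-\xi_l|^2}\right)^\nu + o\big((\mu_l/\mu_i)^\nu\big).\]
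The same argument shows that this expansion can be differentiated by $\mu_i\pa_{\mu_i}$ and $\mu_l\pa_{\mu_l}$. In addition, $|\pa I_{il}| \lesssim I_{il}$. The terms with $l \ge i+2$ are $O(\ep^2)$. Those with $l = i+1$ give the $c_2$-terms in \eqref{eq:eb} and \eqref{eq:ec}, up to $o(\ep) + O(\ep|\zeta|)$. The contribution to \eqref{eq:ed} is $O(\ep|\zeta|)$.

\step{Step 2: The form $K_A$.} Let $r_j = |x-\xi_je| \ge |x'|$. Then $\nabla U_j = (x-\xi_je)Y_j$ with
\[Y_j = -2\nu\alpha_N\mu_j^\nu(\mu_j^2+r_j^2)^{-N/2}, \qquad |\mu_j\pa_{\mu_j}Y_j| + |\mu_j\pa_{\xi_j}Y_j| \lesssim |Y_j| \lesssim |x'|^{-2}U_j.\]
Let $F$ be $U_j$ or an element of $\mcz$ with index $j$. We apply \eqref{eq:key} to $U_j$ and differentiate it in the parameters. Since $|\xi_j| \lesssim \mu_j$ for $j<k$ and $\mu_k \le y$, we obtain
\begin{equation}\label{eq:AF}
(A-I)\nabla F = Y_F\,(A-I)e \qquad \text{with } |Y_F| \lesssim |\xi_j||Y_j|.
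\end{equation}
By \eqref{eq:omega} and $N \ge 7$,
\[\|K_A(F,\cdot)\|_*^2 \lesssim \xi_j^2\mu_j^{N-2}\int_0^3 \frac{(\xi_j^2+r^2)\,r^{N+5}}{(\mu_j+r)^{2N}}\,dr \lesssim \xi_j^2\mu_j^2(\xi_j^2\mu_j^2+\mu_j^3).\]
This is $o(V)$ for $j<k$. For $j=k$, it is $O(\ep(\ep+\ep^{3/4})) = O(\tep)$.

Next, \eqref{eq:key} gives $K_A(U_i,U_j) = \xi_i\xi_j\int\omega Y_iY_j$. If $i \ne j$, then
\[|K_A(U_i,F)| \lesssim |\xi_i||\xi_j|\int U_iU_j \lesssim |\xi_i||\xi_j|\,\mu_1^2\,\ep.\]
This is $o(\ep)$, and it is $O(\ep|\zeta|)$ if $j<k$. For the diagonal terms, let $\Omega_j = \frac12K_A(U_j,U_j) = \frac12\xi_j^2\int\omega Y_j^2$. We substitute $x = \xi_je+\mu_jz$ and use $\omega = |x'|^4\omega_0$. Dominated convergence yields
\[\Omega_j = (c_1+o(1))\xi_j^2\mu_j^2, \qquad \mu_j\pa_{\mu_j}\Omega_j = (2c_1+o(1))\xi_j^2\mu_j^2, \qquad \xi_j\pa_{\xi_j}\Omega_j = (2c_1+o(1))\xi_j^2\mu_j^2.\]
For the last relation, note that $\pa_{\xi_j}\int\omega Y_j^2 = \int|x'|^4(\pa_1\omega_0)Y_j^2 = O(\mu_j^2)$. This accounts for the $c_1$-terms in \eqref{eq:eb}--\eqref{eq:ed}.

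\step{Step 3: The potential.} This step is needed only in Case B. We have $|q| \lesssim (\mu_1+r_j)^{m-2}\mathbf{1}_{B_2}$ for every $j$. Hence
\[\|qU_j\|_{p_*}^2 \lesssim \mu_1^{2\min\{m,\nu\}}|\log\mu_1|^2 \lesssim \ep^{\frac{2\nu}{\nu+2}}|\log\ep|^2 = O(\tep),\]
because $m \le \nu+2$ and $\nu \ge 10$. This completes the proof of \eqref{eq:ea}.

For $j \ge 2$, we have $\int|q|U_j^2 \lesssim \mu_j^2\mu_1^{m-2} = o(\ep)$. By scaling,
\[\frac12\int qU_1^2 = -c_3\mu_1^m\big(1+o(1)+O(|\zeta|)\big), \qquad \int qU_1Z_1^0 = -mc_3\mu_1^m\big(1+o(1)+O(|\zeta|)\big).\]
The mixed terms are $o(\ep)$ by the Cauchy--Schwarz inequality, and the contribution to \eqref{eq:ed} is $O(|\zeta|\int|q|W^2) = O(\ep|\zeta|)$. This proves \eqref{eq:eb}--\eqref{eq:ed}.

\step{Step 4: Dilations.} Let $W_\lambda = \lambda^{-\nu}W(\cdot/\lambda)$, so that $\Lambda = \pa_\lambda W_\lambda|_{\lambda=1}$. Since $J_0$ is invariant under dilations,
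\[J(W_\lambda) = J_0(W) + \frac12\sum_{i,j}\xi_i\xi_j\int\omega(\lambda x)Y_iY_j + \frac12\int\lambda^2q(\lambda x)W^2.\]
Differentiation at $\lambda = 1$ replaces $\omega$ by $|x'|^4(4\omega_0+x\cdot\nabla\omega_0)$. It replaces $q$ by $2q+x\cdot\nabla q$, which equals $mq$ on $B_1$ in Case B. The computations of Steps 2 and 3 now give \eqref{eq:ee}.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}
We work with functions $u$ that are invariant under the orthogonal transformations of $x'$ and for which $u/\Phi$ is smooth and positive on $\S^N$. This class contains every $W_\theta$, and it is preserved by \eqref{eq:flowR}. After $\tau$, we fix a small number $\delta>0$, and finally a small number $\ep_0>0$.

\subsection{A neighborhood of the approximate towers}
We measure variations of $\theta$ with the line element $\sum_j\mu_j^{-1}(|d\mu_j|+|d\xi_j|)$. Consider the conditions
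\begin{equation}\label{eq:ortho}
\int(u^p-W_\theta^p)Z_j^i = 0 \qquad \text{for } i = 0,1 \text{ and } j = 1,\ldots,k,
\end{equation}
and put
\[\varrho = |s-s^*| + |\zeta| + \|u^p-W_\theta^p\|_{p_*}.\]
Let $\mct$ be the set of all $u$ for which \eqref{eq:ortho} has a solution $\theta$ with $\ep<\ep_0$ and $\varrho<\delta$.

The usual modulation argument applies here; cf. \cite{BC}. The Jacobian matrix of \eqref{eq:ortho} with respect to $\theta$ is $-\operatorname{diag}(\|Z_j^i\|^2) + O(\varrho) + o(1)$. Moreover, if $W_\theta^p$ and $W_{\theta'}^p$ are close in $L^{p_*}$, then $\theta$ and $\theta'$ are close, because the scales are ordered. Hence $\theta$ is uniquely determined by $u$, and it is a $C^1$ function of $u^p \in L^{p_*}$ with bounded derivative. This remains true with $(2\ep_0,2\delta)$ in place of $(\ep_0,\delta)$. Along a solution of \eqref{eq:flowR} in $\mct$, we thus have
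\begin{equation}\label{eq:speed}
\sum_j\frac{|\dot\mu_j|+|\dot\xi_j|}{\mu_j} + |\dot\varrho| \lesssim D, \qquad \frac{|\dot\ep|}{\ep} \lesssim \frac{\mu_k}{y}D.
\end{equation}

For $u \in \mct$, we write
\[\phi = u-W, \qquad \Gamma = \|J'(u)\|_*, \qquad \beta_j = \int(u^p-W^p)U_j, \qquad E = \frac{J(u)-kJ_0(U)}{\ep f(s^*)}.\]
Since $|u-W|^p \le |u^p-W^p|$, we have $\|\phi\|_{p+1} \le \delta^{1/p}$. The function $\mcn = u^p-W^p-pW^{p-1}\phi$ satisfies
\begin{equation}\label{eq:N}
J'(u) = J'(W) + J''(W)\phi - \mcn, \qquad |\mcn| \lesssim \min\{|\phi|^p, W^{p-2}\phi^2\}.
\end{equation}

\begin{lemma}\label{lemma:rem}
If $\tau$, $\delta$, and $\ep_0$ are small enough, then every $u \in \mct$ satisfies $\|\phi\| \lesssim \Gamma + \|J'(W)\|_*$. If in addition $\beta = 0$, then $J(u) \ge J(W) - C\|J'(W)\|_*^2$.
\end{lemma}
\begin{proof}
We use the coercivity estimate of Bahri \cite[Proposition 3.1]{Ba}. It states that, for a sum $W$ of $k$ bubbles with sufficiently small interactions,
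\[J_0''(W)(\psi,\psi) \ge c(N,k)\|\psi\|^2\]
whenever $\psi$ is orthogonal in $\dot H^1$ to the bubbles and to all their derivatives in the parameters. In our class, orthogonality to the translations in $x'$ is automatic.

Write $\phi = \phi_-+\phi_0+\phi_+$, where $\phi_- \in \operatorname{span}\{U_j\}$, $\phi_0 \in \operatorname{span}\{Z_j^i\}$, and $\phi_+$ is orthogonal to both spans. The functions $U_j$ and $Z_j^i$ are mutually orthogonal up to $o(1)$. By \eqref{eq:ortho} and \eqref{eq:N},
\[\int\nabla\phi\cdot\nabla Z_j^i = p\int U_j^{p-1}Z_j^i\phi = -\int\mcn Z_j^i + o(\|\phi\|).\]
Hence $\|\phi_0\| \le (C\delta^{1/p}+o(1))\|\phi\|$. For small $\tau$, we have
\[J''(W)(\phi_+,\phi_+) \ge c\|\phi_+\|^2, \qquad J''(W)(\phi_-,\phi_-) \le -c\|\phi_-\|^2,\]
where the second inequality follows from $J_0''(U)(U,U) = (1-p)\|U\|^2$. Therefore $J''(W)(\phi,\phi_+-\phi_-) \ge c\|\phi\|^2$. Since $\|\mcn\|_* \lesssim \delta^{(p-1)/p}\|\phi\|$, the first assertion follows from \eqref{eq:N}.

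If $\beta = 0$, then $\phi_-$ obeys the same bound as $\phi_0$. Taylor's formula, whose remainder is $O(\|\phi\|_{p+1}^{p+1})$, gives $J(u) \ge J(W) - \|J'(W)\|_*\|\phi\| + c\|\phi\|^2$. This implies the second assertion.
\end{proof}

Let $X_+$ and $X_-$ be the positive and negative spectral subspaces of $\nabla^2f(s^*)$, and let $\pi_-$ be the orthogonal projection onto $X_-$. Define
\[\Xi(u) = \big(\beta,\pi_-(s-s^*)\big) \in \R^k\times X_-.\]
For small $\delta$, we have $f(s) \ge f(s^*)$ whenever $s-s^* \in X_+$ and $|s-s^*|<\delta$. Lemma \ref{lemma:rem}, \eqref{eq:ea}, and \eqref{eq:eb} therefore imply that
\begin{equation}\label{eq:link}
u \in \mct, \quad \Xi(u) = 0 \qquad \Longrightarrow \qquad E(u) \ge 1-o(1).
\end{equation}

\subsection{Lower bounds for the gradient}
\begin{prop}\label{prop:grad}
Let $\delta$ be small enough.
\begin{itemize}
\item[(i)] For every $\delta'>0$, there is $\kappa>0$ with the following property for all small $\ep_0$. If $u \in \mct$ and $\Gamma \le \kappa\ep$, then $\varrho<\delta'$ and $|E-1|<\delta'$.
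\item[(ii)] For small $\ep_0$, every $u \in \mct$ satisfies $\Gamma \gtrsim \ep\mu_k/y$.
\end{itemize}
\end{prop}
\begin{proof}
In both parts, we may assume that $\Gamma \le \ep$. Since $\ep^2 \le \tep$, Lemma \ref{lemma:rem} and \eqref{eq:ea} give $\|\phi\|^2 = O(\tep)+o(V)$. For $Z \in \mcz$, we have $|\int\mcn Z| \lesssim \int W^{p-1}\phi^2 \lesssim \|\phi\|^2$. Thus \eqref{eq:N} and \eqref{eq:ea} yield
\begin{equation}\label{eq:proj}
\la J'(u),Z\ra = \la J'(W),Z\ra + O(\tep) + o(V) \qquad \text{for } Z \in \mcz.
\end{equation}
We sum this over $Z = \zeta_jZ_j^1$ with $j<k$. By \eqref{eq:ed} and \eqref{eq:small},
\[V \lesssim (\Gamma+\ep)|\zeta| + \tep \lesssim \ep^{p/2}V^{1/2} + \tep.\]
Consequently,
\begin{equation}\label{eq:V}
V + \|\phi\|^2 \lesssim \tep, \qquad |\zeta| \lesssim \ep^{\frac p2-1}\tep^{1/2} = o(1).
\end{equation}

Taking $Z = Z_j^0$ in \eqref{eq:proj} and using \eqref{eq:ec}, we obtain $|\nabla f(s)| \lesssim \Gamma/\ep+o(1)$. As $s^*$ is nondegenerate and $\delta$ is small, it follows that $|s-s^*| \lesssim \Gamma/\ep+o(1)$. Moreover, $J(u) = J(W)+O(\tep)$, so $E = f(s)/f(s^*)+o(1)$ by \eqref{eq:eb}. Together with \eqref{eq:V}, this proves (i).

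Finally, \eqref{eq:Lambda}, \eqref{eq:proj}, \eqref{eq:ee}, \eqref{eq:V}, and \eqref{eq:small} give
\[\la J'(u),\Lambda\ra = \ep f_1(s) + o(\ep) + O(\tep\, y/\mu_k) \gtrsim \ep,\]
because $f_1(s^*)>0$ and $\delta$ is small. Since $\|\Lambda\| \lesssim y/\mu_k$, we obtain (ii).
\end{proof}

\subsection{A trapped solution}
\begin{prop}\label{prop:trap}
For small $\ep_0$, there is a solution of \eqref{eq:flowR} such that $u(t) \in \mct$ and $\frac12 \le E(u(t)) \le \frac32$ for all $t \ge 0$.
\end{prop}
\begin{proof}
The proof has three steps.

\step{Step 1: The cost of leaving $\mct$.} In $\mct$, we have $\|u\|_{p+1} \asymp 1$. By \eqref{eq:diss} and \eqref{eq:speed}, a solution in $\mct$ with $0 \le E \le 2$ satisfies
\[\dot E \le -c\,\frac{D^2}{\ep} + C\,\frac{\mu_k}{y}D.\]
Recall that $D \gtrsim \Gamma$ and $\mu_k/y = o(1)$. Hence, for each $\kappa>0$ and all sufficiently small $\ep_0$,
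\begin{equation}\label{eq:Edot}
\Gamma \ge \kappa\ep \qquad \Longrightarrow \qquad \dot E \le -c\kappa D < 0.
\end{equation}
We apply this with the number $\kappa$ given by Proposition \ref{prop:grad} (i) for $\delta' = \delta/2$, and we use $|\dot\varrho| \lesssim D$. We find $\vartheta_0 \in (0,\frac12)$, independent of $\ep_0$, such that $E$ drops by more than $2\vartheta_0$ while such a solution crosses the region $\delta/2 \le \varrho \le \delta$.

\step{Step 2: A disk of initial data.} Let $\mathbb{D}$ be the closed ball of small radius $r_0$ in $\R^k\times X_-$. For $z = (\mathbf{a},\sigma) \in \mathbb{D}$, let $\theta_\sigma$ have coordinates $(\ep,s,\zeta) = (\ep_0/4, s^*+\sigma, 0)$. With the bubbles $U_j$ of $\theta_\sigma$, set
\[u_z = W_{\theta_\sigma} + \sum_{j=1}^k \mathbf{a}_jU_j.\]
At $\theta = \theta_\sigma$, the integrals in \eqref{eq:ortho} are $O(|z|^2)+o(1)$. Hence $\theta(u_z)$ lies within this distance of $\theta_\sigma$. As $\mu_k = o(y)$, we deduce that
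\[\ep(u_z) = (1+o(1))\frac{\ep_0}{4}, \qquad \varrho(u_z) \lesssim |z|+o(1), \qquad \Xi(u_z) = (p\|U\|^2\mathbf{a},\sigma) + O(|z|^2)+o(1).\]
The form $J''(W)$ is negative on $\operatorname{span}\{U_j\}$, so \eqref{eq:ea} gives $J(u_z) \le J(W_{\theta_\sigma}) + C\tep - c|\mathbf{a}|^2$. Also, $f(s^*+\sigma) \le f(s^*)-c|\sigma|^2$. By \eqref{eq:eb}, we conclude that $E(u_z) \le 1-c|z|^2+o(1)$.

We can therefore fix $r_0$, and then $\vartheta \in (0,\vartheta_0)$, so that for all small $\ep_0$,
\begin{equation}\label{eq:disk}
\begin{gathered}
u_z \in \mct, \quad \varrho(u_z)<\delta/2, \quad E(u_z)<1+\vartheta \qquad \text{on } \mathbb{D},\\
E(u_z)<1-\vartheta, \quad \Xi(u_z)\cdot z>0 \qquad \text{on } \pa\mathbb{D}.
\end{gathered}
\end{equation}
By Proposition \ref{prop:grad} (i) with $\delta' = \vartheta$ and by \eqref{eq:Edot}, we may also assume that $\dot E<0$ whenever a solution in $\mct$ satisfies $|E-1| = \vartheta$.

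\step{Step 3: The topological argument.} Let $u_z(t)$ be the solution with initial datum $u_z$. Let $T(z) \in [0,\infty]$ be the first time at which $E \le 1-\vartheta$. Up to that time, the solution stays in $\mct$, for the following reasons.
\begin{itemize}
\item[-] $E$ cannot reach $1+\vartheta$, since it is decreasing at that level.
\item[-] $\varrho$ cannot reach $\delta$, by Step 1.
\item[-] Since $J$ decreases, $\ep(t) \le \frac{1+\vartheta}{1-\vartheta}\ep(0) \le 3\ep(0) < \ep_0$.
\item[-] $\ep$ cannot tend to zero in finite time, by \eqref{eq:speed} and the bound on $\int D^2dt$ given by \eqref{eq:diss}.
\end{itemize}
By Lemma \ref{lemma:flow}, the solution exists up to that time as well.

Suppose that $T(z)<\infty$ for all $z$. The level $E = 1-\vartheta$ is crossed transversally, so $T$ is continuous. It vanishes on $\pa\mathbb{D}$. By \eqref{eq:disk} and Brouwer's theorem, the continuous map $z \mapsto \Xi(u_z(T(z)))$ has a zero. At this zero $E \le 1-\vartheta$, which contradicts \eqref{eq:link}. Hence $T(z) = \infty$ for some $z$.
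\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:exist}}
Let $u$ be the solution given by Proposition \ref{prop:trap}. Then $\mathcal{G}(t) := J(u(t))-kJ_0(U) \asymp \ep(t)$. By \eqref{eq:diss}, Proposition \ref{prop:grad} (ii), and \eqref{eq:scales},
\[-\dot{\mathcal{G}} \gtrsim D^2 \gtrsim (\ep\mu_k/y)^2 \asymp \mathcal{G}^{1+4b_k}.\]
Hence $\ep(t) \lesssim t^{-1/(4b_k)}$.

For the opposite inequality, let $\mathcal{X} = \ep^{\frac12-2b_k} \asymp y/\mu_k$. By \eqref{eq:speed}, $|\dot{\mathcal{X}}| \lesssim D$, and so
\[|\mathcal{X}(t)-\mathcal{X}(t/2)| \lesssim t^{1/2}\Big(\int_{t/2}^tD^2\Big)^{1/2} \lesssim t^{1/2}\mathcal{G}(t/2)^{1/2} \lesssim t^{\frac12-\frac{1}{8b_k}}.\]
The last exponent is positive by \eqref{eq:bk}. Summing over dyadic intervals gives $\mathcal{X}(t) \lesssim t^{\frac12-\frac{1}{8b_k}}$, that is, $\ep(t) \gtrsim t^{-1/(4b_k)}$. Thus $\mu_j \asymp t^{-b_j/(4b_k)}$. This is \eqref{eq:rates} with $\gamma = 1/(4\nu b_k)$. We have $(k-1)\gamma<\frac14$ because $b_1>0$, and $\gamma = 2/(N+2)$ in Case A.

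It remains to show that $\|\phi(t)\| \to 0$. Since $\int_0^\infty D^2<\infty$, we can choose $t' \in [t,t+1]$ with $D(t') \to 0$ as $t \to \infty$. Lemma \ref{lemma:rem} and \eqref{eq:ea} give $\|\phi(t')\| \to 0$. By \eqref{eq:speed}, the function $u^p-W^p$ changes by $O(\int_t^{t+1}D) = o(1)$ in $L^{p_*}$ between $t$ and $t'$. Hence $\|\phi(t)\|_{p+1} \to 0$. Finally, both $J(u)$ and $J(W)$ tend to $kJ_0(U)$, and
\[J(u)-J(W) = \frac12\int A\nabla\phi\cdot\nabla\phi + O\big(\|J'(W)\|_*\|\phi\| + \|\phi\|_{p+1}^2\big).\]
Therefore $\|\phi(t)\| \to 0$.

The function $u/\Phi$ solves \eqref{eq:flow} on $\S^N$. Since $g = 4I$ at the origin, the curves $(2\mu_j,\xi_je)$ are bubbles of this solution, and they form a tower of height $k$. \qed

\section{Proof of Theorem \ref{thm:non}}\label{sec:non}
In this section $3 \le N \le 6$, so that $p \ge 2$ and $\nu \le 2$. Let $u$ and its two bubbles be as in Theorem \ref{thm:non}. By \eqref{eq:diss} and the boundedness of the energy,
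\begin{equation}\label{eq:D2}
\sup_{t \ge 0}\|u(t)\|_{H^1}<\infty, \qquad \int_0^\infty D^2\,dt<\infty.
\end{equation}

\subsection{Following the bubbles}
Fix a smooth function $\rho$ on $M\times M$ that equals $d_g^2$ near the diagonal and is positive elsewhere. For $P = (\mu,\xi) \in (0,1)\times M$, define
\[U_P = \alpha_N\left(\frac{\mu}{\mu^2+\rho(\cdot,\xi)}\right)^\nu, \qquad Z^0 = \mu\pa_\mu U_P = \nu\,\frac{\rho-\mu^2}{\rho+\mu^2}\,U_P.\]
Let $Z^1,\ldots,Z^N$ be the components of $\mu\nabla_\xi U_P$ in an orthonormal frame. Near the diagonal, $|\nabla\rho|^2 = 4\rho$ and $\Delta_g\rho = 2N+O(\rho)$. A direct computation then gives, for $i = 0,\ldots,N$,
\begin{equation}\label{eq:UP}
|Z^i| + |LU_P-U_P^p| + |LZ^i-pU_P^{p-1}Z^i| \lesssim U_P, \qquad \int_MU_P^pZ^i = O(\mu^2).
\end{equation}

We use the theorem of Struwe \cite{St} in the form given in \cite[Chapter 3]{DHR}. After passing to a subsequence, a nonnegative Palais--Smale sequence of $J$ equals
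\begin{equation}\label{eq:Struwe}
u_\infty + \sum_{j=1}^lU_{Q_j} + o(1)
\end{equation}
in $H^1(M)$. Here $u_\infty$ is a fixed nonnegative steady state. The $Q_j = (\lambda_j,z_j)$ are sequences of parameters, which we call \emph{profiles}, such that
\[\lambda_j \to 0, \qquad \frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\frac{d_g(z_i,z_j)^2}{\lambda_i\lambda_j} \to \infty \quad (i \ne j).\]
Given any $t_n \to \infty$, \eqref{eq:D2} provides $t_n' \in [t_n,t_n+1]$ with $D(t_n') \to 0$ and $\|u^p(t_n)-u^p(t_n')\|_{p_*} \to 0$. Hence a subsequence of $u(t_n)$ has the form \eqref{eq:Struwe} in $L^{p+1}(M)$. The number $l$ is bounded by some $l_0$ depending only on $u$. We say that two sequences of parameters are \emph{equivalent} if $\mu/\mu' \to 1$ and $d_g(\xi,\xi') = o(\mu)$. Along a subsequence, each bubble of $u$ is equivalent to a profile.

Consider the function
\[\Psi(P,t) = \int_Mu^p(t)\,U_P.\]
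In coordinates rescaled about a profile, $\Psi(\cdot,t_n)$ converges in $C^2_{\rm loc}$ to
\[\Psi_0(\mu,\xi) = \int_{\R^N}U^pU_{\mu,\xi} = \|U\|^2-\frac12\|U_{\mu,\xi}-U\|^2.\]
This function tends to zero as $(\mu,\xi)$ leaves every compact set. It has a unique maximum, at $(1,0)$, where its Hessian is diagonal and negative definite. Fix $S_0 \in (0,\|U\|^2)$ such that $(1,0)$ is the only critical point with $\Psi_0 \ge S_0$. From \eqref{eq:Struwe}, we obtain two facts.
\begin{itemize}
\item[(a)] Each profile is equivalent to a sequence of nondegenerate critical points of $\Psi(\cdot,t_n)$. These are the only critical points within a fixed small rescaled distance, and $\Psi \to \|U\|^2$ along them.
\item[(b)] Every sequence of critical points of $\Psi(\cdot,t_n)$ with $\mu \to 0$ and $\Psi \ge S_0$ has a subsequence equivalent to a profile.
\end{itemize}
By (a), continuity, and the implicit function theorem, the bubble $(\mu_2,\xi_2)$ is equivalent as $t \to \infty$ to a smooth curve $P_*(t) = (\mu_*(t),\xi_*(t))$ of critical points. Define
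\[\mcb(t) = \{P = (\mu,\xi): \nabla_P\Psi(P,t) = 0,\ \Psi(P,t) \ge S_0,\ \mu \le \mu_*(t)\}.\]
For large $t$, (a) and (b) show that $\mcb(t)$ has at most $l_0$ elements, all of them nondegenerate with $\Psi>S_0$. Also, $\Psi(P,t) \to 0$ as $\mu \to 0$, locally uniformly in $t$. Therefore, near any large time, there are finitely many smooth curves of critical points such that $\mcb(t)$ consists of those with $\mu \le \mu_*(t)$.

\subsection{The defect of a bubble}
For $P = (\mu,\xi) \in \mcb(t)$, set
\[v = u-U_P, \qquad \mcn_P = u^p-U_P^p-pU_P^{p-1}v, \qquad \mcd_P = \int_M\mcn_PU_P.\]
We call $\mcd_P$ the \emph{defect} of $P$. Since $p \ge 2$ and $u>0$,
\begin{equation}\label{eq:NP}
U_P^{p-2}v^2 \lesssim \mcn_P \lesssim U_P^{p-2}v^2+|v|^p.
\end{equation}
In particular, $\mcn_P \ge 0$. By (b) and \eqref{eq:Struwe}, $\mcd_P \to 0$ as $t \to \infty$, uniformly on $\mcb(t)$.

\begin{lemma}\label{lemma:low}
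Let $P = (\mu,\xi) \in \mcb(t_n)$, and let $(\mu',\xi')$ be equivalent to a profile, with $\mu/\mu' \to 0$. Then, for large $n$,
\[\mcd_P \gtrsim \left(\frac{\mu\mu'}{\mu'^2+d_g(\xi,\xi')^2}\right)^\nu.\]
\end{lemma}
\begin{proof}
Let $B$ be the ball of radius $\mu'$ about $\xi'$. On $B$, we have $U_P \gtrsim \mu^\nu(\mu'^2+d_g(\xi,\xi')^2)^{-\nu}$. After rescaling about $(\mu',\xi')$, the functions $u$ and $U_P$ converge in measure on $B_1$ to $U$ and to $0$, respectively. By Fatou's lemma, $\int_B\mcn_P \gtrsim \mu'^\nu$. The claim follows because $\mcn_P \ge 0$ on $M$.
\end{proof}

The next lemma is the main estimate of this section. It says that only smaller bubbles can place an appreciable part of the defect in the core of $P$. We write $P'<P$ if the scale of $P'$ is strictly smaller than that of $P$.

\begin{lemma}\label{lemma:core}
For every $\eta>0$, there is $C_\eta$ such that, for all large $t$ and all $P \in \mcb(t)$,
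\[\int_{\{\rho(\cdot,\xi)<3\mu^2\}}\mcn_PU_P \le \eta(\mcd_P+\mu^\nu) + C_\eta\Big(D^2+\sum_{P' \in \mcb(t),\,P'<P}\mcd_{P'}\Big).\]
\end{lemma}
\begin{proof}
Suppose that the inequality fails with $C_\eta = n$ at times $t_n \to \infty$. Put $\lambda^2 = \mcd_P+\mu^\nu$, so that $\lambda \to 0$. The left-hand side lies between $\eta\lambda^2$ and $\lambda^2$. Hence
\begin{equation}\label{eq:contra}
D^2+\sum_{P'<P}\mcd_{P'} = o(\lambda^2).
\end{equation}
We pass to a subsequence along which \eqref{eq:Struwe} holds, and we write $\hat F(x) = \mu^\nu F(\exp_\xi(\mu x))$. In view of \eqref{eq:NP}, we reach a contradiction once we show that
\begin{equation}\label{eq:goal}
\int_{B_2}(\hat v^2+|\hat v|^p) = o(\lambda^2).
\end{equation}

\step{Step 1: Decomposition of $v$.} By \eqref{eq:flow}, we have $v = v_0+v_1+v_2$, where
\[Lv_0 = pU_P^{p-1}v, \qquad Lv_1 = \mcn_P, \qquad Lv_2 = -\pa_tu^p-(LU_P-U_P^p).\]
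By \eqref{eq:UP} and \eqref{eq:contra},
\[\|v_2\|_{p+1} \lesssim D+\|U_P\|_{p_*} \lesssim D+\mu^\nu|\log\mu| = o(\lambda).\]
Let $\bar q = N/(N-2)$. The Green's function of $L$ is $O(d_g^{2-N})$. For a fixed $R$, we split the source $\mcn_P$ into its parts inside and outside the ball of radius $2R\mu$ about $\xi$. We use the weak-type bound for the Riesz potential on the first part. On the second part, the kernel is $O(\mu^{-\nu}U_P)$ when evaluated at points within $R\mu$ of $\xi$. This gives
\[\|\hat v_1\|_{L^{\bar q,\infty}(B_R)} \le C_R\mcd_P \le C_R\lambda^2.\]
Finally, H\"older's inequality and \eqref{eq:NP} yield
\begin{equation}\label{eq:v0}
\|v_0\|_{H^1}^2 \lesssim \int_MU_P^{p-1}v^2 \lesssim \lambda^2.
\end{equation}

\step{Step 2: The term $v_0$.} By \eqref{eq:v0}, a subsequence of $\hat v_0/\lambda$ converges to some $\psi \in \dot H^1(\R^N)$, weakly in $H^1_{\rm loc}$ and strongly in $L^p_{\rm loc}$. By Step 1, $\hat v/\lambda \to \psi$ in $L^1_{\rm loc}$. Hence $-\Delta\psi = pU^{p-1}\psi$.

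Since $P$ is a critical point, $\int_Mu^pZ^i = 0$ for all $i$. Therefore
\[p\int_MU_P^{p-1}Z^iv = -\int_M\mcn_PZ^i-\int_MU_P^pZ^i = O(\lambda^2).\]
We divide by $\lambda$ and pass to the limit, controlling the tails by \eqref{eq:v0} and the Cauchy--Schwarz inequality. It follows that $\psi$ is orthogonal in $\dot H^1$ to all derivatives of $U_{\mu,\xi}$ in the parameters at $(1,0)$. These derivatives span the kernel of $\Delta+pU^{p-1}$ in $\dot H^1$; see \cite{BE}. Thus $\psi = 0$, and $\|\hat v_0\|_{L^p(B_2)} = o(\lambda)$.

\step{Step 3: Conclusion.} Let $I$ be the set of profiles $Q_j = (\lambda_j,z_j)$ with $\lambda_j/\mu \to 0$ and $d_g(z_j,\xi) = O(\mu)$. By \eqref{eq:Struwe},
\[w := \hat v-\sum_{j \in I}\hat U_{Q_j} \to 0 \quad \text{in } L^{p+1}(B_2).\]
By (a), each of these profiles is equivalent to some $P'<P$ in $\mcb(t_n)$. Lemma \ref{lemma:low} and \eqref{eq:contra} show that $(\lambda_j/\mu)^\nu = o(\lambda^2)$ for $j \in I$. Since $1<2 \le p$,
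\begin{equation}\label{eq:Qj}
\|\hat U_{Q_j}\|_{L^{\bar q,\infty}(B_2)} + \int_{B_2}\big(\hat U_{Q_j}+\hat U_{Q_j}^2+\hat U_{Q_j}^p\big) \lesssim (\lambda_j/\mu)^\nu = o(\lambda^2).
\end{equation}
Write $w = w_1+w_2$ with $w_2 = \hat v_0+\hat v_2$. On $B_2$, we have $\|w_1\|_{L^{\bar q,\infty}} \lesssim \lambda^2$ and $\|w_2\|_p = o(\lambda)$.

On the set $\{|w_1| \le |w_2|\}$, the integral of $w^2+|w|^p$ is $o(\lambda^2)$, because $p \ge 2$. Let $\tilde w$ be the restriction of $w$ to the rest of $B_2$. Then $|\tilde w| \le 2|w_1|$, so $\int|\tilde w| \lesssim \lambda^2$. Moreover, we have $\bar q<p<p+1$ and
\[\frac1p = \frac{1/p}{\bar q}+\frac{1-1/p}{p+1}.\]
Interpolation therefore gives
\[\int|\tilde w|^p \lesssim \|\tilde w\|_{L^{\bar q,\infty}}\|\tilde w\|_{p+1}^{p-1} = o(\lambda^2).\]
By H\"older's inequality between the exponents $1$ and $p$, we also have $\int\tilde w^2 = o(\lambda^2)$. Together with \eqref{eq:Qj}, this proves \eqref{eq:goal}.
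\end{proof}

\subsection{The equation for the scale}
\begin{prop}\label{prop:scale}
For all large $t$ and all $P = (\mu,\xi) \in \mcb(t)$, the curve of critical points through $P$ satisfies
\[\frac{d}{dt}\log\mu \ge c\,\mcd_P - C\sum_{P' \in \mcb(t),\,P'<P}\mcd_{P'} - C(\mu^\nu+D^2).\]
\end{prop}
\begin{proof}
We first claim that
\begin{equation}\label{eq:uU}
\int_MuU_P \lesssim \mu^\nu+D^2.
\end{equation}
If $N \le 5$, this follows from $\|U_P\|_{p_*} \lesssim \mu^\nu$. If $N = 6$, then $U_P = \alpha_6\mu^2\varphi^2$ with $\varphi = (\mu^2+\rho)^{-1}$, and a computation shows that $L\varphi \ge 4\varphi^2-C\varphi$. By \eqref{eq:flow}, Hardy's inequality, and \eqref{eq:D2},
\[4\int_Mu\varphi^2 \le \int_M(u^2-\pa_tu^2)\varphi+C\int_Mu\varphi \lesssim 1+D\|\varphi\|_3 \lesssim 1+D|\log\mu|^{1/3}.\]
Multiplying by $\mu^2$ and using Young's inequality gives \eqref{eq:uU}.

Let $F_i = \int_M(\pa_tu^p)Z^i$. By \eqref{eq:flow}, \eqref{eq:UP}, and \eqref{eq:uU},
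\[F_i = \int_M(u^p-pU_P^{p-1}u)Z^i+O\Big(\int_MuU_P\Big) = \int_M\mcn_PZ^i+O(\mu^\nu+D^2).\]
Here we used the identity $u^p-pU_P^{p-1}u = \mcn_P+(1-p)U_P^p$ and the bound $\mu^2 \le \mu^\nu$.

Now differentiate $\nabla_P\Psi(P(t),t) = 0$ in $t$. The rescaled Hessian of $\Psi$ converges to that of $\Psi_0$, which is diagonal and negative definite. Hence, for some $c_0 = c_0(N)>0$,
\[c_0\frac{d}{dt}\log\mu = F_0+o(1)\max_i|F_i| = \int_M\mcn_PZ^0+o(\mcd_P)+O(\mu^\nu+D^2).\]
We have $Z^0 \ge \frac\nu2U_P$ where $\rho \ge 3\mu^2$, and $Z^0 \ge -\nu U_P$ everywhere. Since $\mcn_P \ge 0$,
\[\int_M\mcn_PZ^0 \ge \frac\nu2\mcd_P-\frac{3\nu}{2}\int_{\{\rho<3\mu^2\}}\mcn_PU_P.\]
Lemma \ref{lemma:core} with $\eta = 1/6$ finishes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:non}}
Suppose to the contrary that $d_g(\xi_1,\xi_2)^2/\mu_1 \to 0$. Then $\mu_1/(\mu_1^2+d_g(\xi_1,\xi_*)^2) \to \infty$. Lemma \ref{lemma:low} gives
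\begin{equation}\label{eq:big}
\mcd_{P_*}/\mu_*^\nu \to \infty \qquad \text{as } t \to \infty.
\end{equation}

List the elements of $\mcb(t)$ as $P_1,\ldots,P_n$ in order of nondecreasing scale, with $P_n = P_*$. The number $n \le l_0$ may depend on $t$. Let $m_j(t)$ be the scale of $P_j$ for $j \le n$, and let $m_j(t) = \mu_*(t)$ for $n<j \le l_0$. For a large constant $\mathsf{K} \ge 2$, define
\[\mathcal{L}(t) = \sum_{j=1}^{l_0}\mathsf{K}^{-j}\log m_j(t).\]
By the local description of $\mcb(t)$, the function $\mathcal{L}$ is locally Lipschitz. Two smooth functions have the same derivative almost everywhere on the set where they agree. Hence, for almost every $t$, the derivative $\dot{\mathcal{L}}$ is a weighted sum of the logarithmic derivatives of the scales of $P_1,\ldots,P_n$. The weight of $P_j$ lies between $\mathsf{K}^{-j}$ and $2\mathsf{K}^{-j}$. By Proposition \ref{prop:scale},
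\[\dot{\mathcal{L}} \ge \sum_{j=1}^n\Big(c\,\mathsf{K}^{-j}-2C\sum_{i>j}\mathsf{K}^{-i}\Big)\mcd_{P_j}-C(\mu_*^\nu+D^2) \ge \frac c2\,\mathsf{K}^{-l_0}\mcd_{P_*}-C(\mu_*^\nu+D^2),\]
provided $\mathsf{K}$ is large enough. In view of \eqref{eq:big}, we get $\dot{\mathcal{L}} \ge -CD^2$ for large $t$. By \eqref{eq:D2}, $\mathcal{L}$ is bounded from below. On the other hand, $m_j \le \mu_* \to 0$ for every $j$, so $\mathcal{L} \to -\infty$. This contradiction proves the first assertion.

Two consecutive bubbles of a tower satisfy $d_g(\xi_1,\xi_2)^2/\mu_1 = O(\mu_1) \to 0$. Hence $u$ does not form a tower. \qed

\end{document}
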